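\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A greedy proof of tree universality in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person proved that adding
$G(n,D/n)$ to an $n$-vertex graph of minimum degree at least $\alpha n$ yields,
with high probability, a graph containing every spanning tree of maximum degree
at most $\Delta$, where $D=D(\Delta,\alpha)$. We give a short proof whose only
outside ingredient is Chernoff's inequality. The tree is embedded greedily, and
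each time the greedy rule is blocked, one earlier vertex is moved. No theorem on
almost spanning trees and no decomposition of the tree is needed.
\end{abstract}

\maketitle

\section{Introduction}

A spanning subgraph can be forced by a large minimum degree or by enough random
edges. For trees of bounded degree both routes are well understood. Koml\'os,
S\'ark\"ozy and Szemer\'edi~\cite{KSS} showed that minimum degree $(1/2+o(1))n$
suffices in an $n$-vertex graph, and Montgomery~\cite{M} showed that the
threshold in the binomial random graph $G(n,p)$ is $(\log n)/n$.

The \emph{randomly perturbed graph} of Bohman, Frieze and Martin~\cite{BFM}
combines the two. It is the union $G_\alpha\cup G(n,p)$, where $G_\alpha$ is any
graph on the same $n$ vertices with $\delta(G_\alpha)\ge\alpha n$, and
$\alpha>0$ is a constant, however small. Krivelevich, Kwan and
Sudakov~\cite{KKS} proved that, with $p$ a large constant times $1/n$, any one
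bounded degree spanning tree appears in this graph \emph{asymptotically almost
surely} (a.a.s.), that is, with probability tending to~$1$. They asked whether
all these trees appear at once. Let $\cT(n,\Delta)$ be the set of $n$-vertex
trees with maximum degree at most~$\Delta$, and call a graph
\emph{$\cT(n,\Delta)$-universal} if it contains each of them. B\"ottcher, Han,
Kohayakawa, Montgomery, Parczyk and Person~\cite{BHKMPP} answered the question as
follows.

\begin{thm}[\cite{BHKMPP}]\label{thm:main}
Given $\alpha>0$ and $\Delta\in\NN$, there is $D=D(\Delta,\alpha)$ such that,
for every $n$-vertex graph $G_\alpha$ with $\delta(G_\alpha)\ge\alpha n$, the
graph $G_\alpha\cup G(n,D/n)$ is a.a.s.\ $\cT(n,\Delta)$-universal.
\end{thm}

We know of three earlier proofs. The original one passes to a bounded degree
expander inside $G(n,D/n)$, prepares the tree with two partitioning lemmas,
embeds most of it by a theorem of Haxell~\cite{Hax}, and inserts the last
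vertices by swaps. Han, Hu, Ping, Wang, Wang and Yang~\cite{HHPWWY} proved the
stronger statement that linear minimum degree and the absence of large bipartite
holes suffice, and Han, Im, Kim and Yang~\cite{HIKY} extended this to
hypergraphs. These two proofs split into cases according to the shape of the
tree and use both regularity and absorption. Even the short proofs for a single
tree~\cite{BMPP,MP} start from the theorem of Alon, Krivelevich and
Sudakov~\cite{AKS} on almost spanning trees.

The aim of this note is to prove Theorem~\ref{thm:main} without any of these
embedding results. The main observation is that a greedy embedding is blocked so
rarely that the swaps, which were previously kept for the last few vertices, can
repair every blocked step.

Several ingredients are borrowed. The swap is due to B\"ottcher, Montgomery,
Parczyk and Person~\cite{BMPP}. The idea of supporting it by one family of stars
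that works for all pairs of vertices, and of joining these stars by short paths,
comes from~\cite{BHKMPP}. The symmetry of the random graph is exploited as
in~\cite{KKS,BMPP,MP}. Finally, \cite{HHPWWY,HIKY} use the absence of holes to
find nearly perfect matchings and then repair the few exceptions. Our count of
blocked steps is a relative of that argument, applied once to the whole tree.

\section{Notation, main technical result, and proof overview}

A graph is \emph{$m$-joined} if it has an edge between any two disjoint sets of
$m$ vertices. Equivalently,
\begin{equation}\label{eq:joined}
\text{if $|F|\ge m$, then fewer than $m$ vertices outside $F$ have no neighbour in $F$.}
\end{equation}
Throughout, a \emph{star} is a copy of $K_{1,\Delta}$, with one centre and
$\Delta$ leaves, and \emph{disjoint} means vertex-disjoint. A star in a
graph~$H$ \emph{serves} the pair $(u,v)\in V(H)^2$ if its centre lies in
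$N_H(u)$ and all its leaves lie in $N_H(v)$.

We need one probabilistic fact. Let $Y_1,\dots,Y_s$ be $\{0,1\}$-valued random
variables such that $\PP[Y_i=1\mid Y_1,\dots,Y_{i-1}]\ge q$ always holds. Their
sum stochastically dominates $\mathrm{Bin}(s,q)$, so Chernoff's inequality
\cite[Theorem~2.1]{JLR} gives
\begin{equation}\label{eq:chernoff}
\PP[Y_1+\dots+Y_s\le qs/2]\le e^{-qs/8}.
\end{equation}

Theorem~\ref{thm:main} will follow from a deterministic statement.

\begin{thm}[Main technical result]\label{thm:tech}
Let $\Delta,m,s\in\NN$, and let $H$ be an $m$-joined graph on $n$ vertices with
$\delta(H)\ge(\Delta+1)^3s$. Suppose that $H$ contains $s$ disjoint stars such
that every pair $(u,v)\in V(H)^2$ is served by at least $(\Delta+2)m$ of them.
Then $H$ is $\cT(n,\Delta)$-universal.
\end{thm}

\subsection{Proof overview}
We grow the tree $T$ inside $H$ in two phases. In the first, we lay the
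neighbourhood of a vertex of $T$ on whichever unused star we can reach, until
fewer than $m$ stars remain. In the second, we add one vertex at a time. If the
new vertex must be attached at $u$, and $u$ has no free neighbour, we take any
free vertex $v$ and a star serving $(u,v)$. The vertex of $T$ on the centre of
this star moves to $v$, and the new vertex takes its place. The set of free
vertices only shrinks, so~\eqref{eq:joined} shows that fewer than $(\Delta+1)m$
such swaps are ever needed.

\section{Auxiliary lemmas}

\subsection{Finding stars}
The first lemma will supply the stars in the random graph.

\begin{lem}\label{lem:stars}
An $m$-joined graph with at least $(\Delta+1)s+2\Delta m$ vertices contains $s$
disjoint stars.
\end{lem}

\begin{proof}
It is enough to find a star within any given $2\Delta m$ vertices. Among them,
choose disjoint sets $F_1,\dots,F_\Delta$ of size~$m$. By~\eqref{eq:joined}, at
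least one of the other $\Delta m$ vertices has a neighbour in every~$F_j$.
\end{proof}

\subsection{Loading the stars}
Let $g$ be an embedding of a subtree $T'$ of a tree $T$ into $H$. A vertex of
$H$ is \emph{free} if it is not in the image of~$g$. We say that $g$
\emph{loads} a star $S$ if some vertex $c$ of $T'$ is mapped to the centre of
$S$, and all neighbours of $c$ in $T$ lie in $T'$ and are mapped to leaves
of~$S$.

\begin{lem}\label{lem:load}
Let $H$ be an $m$-joined graph on $n$ vertices with $\delta(H)\ge(\Delta+1)^3s$,
where $1\le m\le s$, and fix $s$ disjoint stars in $H$. Then every
$T\in\cT(n,\Delta)$ has a subtree with an embedding into $H$ that loads more
than $s-m$ of these stars.
\end{lem}

\begin{proof}
Embed one vertex of $T$ outside the stars. We extend the current embedding $g$
of a subtree $T'$ in rounds, as long as at least $m$ stars are \emph{unused},
meaning that all their vertices are free. Each round embeds one vertex outside
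the stars and at most $\Delta+1$ vertices on one unused star, which becomes
loaded. So at the start of a round, $T'$ has at most $(\Delta+2)s$ vertices, and
at most $s$ of them are embedded outside the stars.

The number of vertices of $T$ within distance $2$ of $T'$ is at most
$(\Delta^2+1)(\Delta+2)s<(\Delta+1)^3s<n$. Hence $T$ has a path $xyzc$ that
meets $T'$ only in~$x$. At least $\delta(H)-(\Delta+2)s\ge m$ neighbours of
$g(x)$ are free and lie in no star, and the unused stars have at least $m$
leaves. Since $H$ is $m$-joined, one such neighbour $a$ is adjacent to a leaf
$b$ of an unused star~$S$. Map $y$ to $a$, $z$ to $b$, $c$ to the centre of $S$,
and the at most $\Delta-1$ other neighbours of $c$ to other leaves of~$S$. This
loads $S$ and completes the round.
\end{proof}

\section{Main technical result}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $T\in\cT(n,\Delta)$. The hypothesis implies $m\le s$, so we may start from
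the embedding given by Lemma~\ref{lem:load}. Call the stars that it loads
\emph{available}, and call the vertices of $T$ on their centres \emph{switches}.
The neighbours of a switch are already embedded, and they are not switches
because they lie on leaves of a star. Only switches will ever be moved, and a
star ceases to be available when its switch moves. Thus available stars stay
loaded.

Until all of $T$ is embedded, repeat the following step. Choose an edge $xy$ of
$T$ with $x$ embedded and $y$ not. Let $u$ be the image of $x$, and let
$F\ne\emptyset$ be the set of free vertices.
\begin{itemize}
\item If $u$ has a neighbour in $F$, map $y$ to it.
\item Otherwise the step is \emph{blocked}. Choose any $v\in F$ and an available
star $S$ serving $(u,v)$. Move the switch on the centre of $S$ to $v$, and map
$y$ to the centre of~$S$.
\end{itemize}
Note that $x$ is not a switch, as it had an unembedded neighbour, so $x$ stays
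on $u$ for good. A blocked step therefore produces an embedding: $v$ is adjacent
to all leaves of $S$, and $u$ is adjacent to its centre. In both cases $F$ loses
exactly one vertex and gains none.

It remains to show that $S$ exists. Consider a blocked step, and count the
blocked steps up to and including it. At most $m-1$ of them have $|F|<m$. If
there are others, let $F^*$ be the set of free vertices at the latest of those,
so $|F^*|\ge m$. In each of these other steps we had $F\supseteq F^*$, so the
vertex $u$ of that step lies outside $F^*$ and has no neighbour in~$F^*$.
By~\eqref{eq:joined} there are at most $m-1$ such vertices~$u$. Each occurs in
at most $\Delta$ steps, one for each neighbour of the vertex $x$ embedded on it.
Hence there have been at most $(\Delta+1)(m-1)$ blocked steps.

Fewer than $m$ stars were unavailable at the start, and each blocked step uses
up one more. So fewer than $(\Delta+2)m$ stars are unavailable now, and some
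available star serves $(u,v)$.
\end{proof}

\section{Tree universality in randomly perturbed graphs}

We may assume that $\alpha<1$ and that $n$ is large. Set
\begin{equation}\label{eq:par}
q=\Big(\frac{\alpha}{2}\Big)^{\Delta+1},\qquad
s=\Big\lfloor\frac{\alpha n}{(\Delta+1)^3}\Big\rfloor,\qquad
m=\Big\lfloor\frac{qs}{2(\Delta+2)}\Big\rfloor .
\end{equation}
Then $m=(\gamma+o(1))n$ for a constant $\gamma=\gamma(\Delta,\alpha)>0$, and we
take $D=2/\gamma^2$.

\begin{prop}\label{prop:random}
Let $\delta(G_\alpha)\ge\alpha n$. Then a.a.s.\ $G(n,D/n)$ is $m$-joined and
contains $s$ disjoint stars such that, for all vertices $u$ and $v$, at least
$(\Delta+2)m$ of them have their centre in $N_{G_\alpha}(u)$ and their leaves in
$N_{G_\alpha}(v)$.
\end{prop}

\begin{proof}
Let $R=G(n,D/n)$, and let $\pi$ be an independent, uniformly random permutation
of the vertices. As $\pi(R)$ has the same distribution as $R$, it suffices to
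prove the statement for $\pi(R)$. The probability that $R$ is not $m$-joined is
at most
\[
4^n(1-D/n)^{m^2}\le 4^ne^{-(2+o(1))n}=o(1).
\]
Fix an $m$-joined outcome of $R$. Then $\pi(R)$ is $m$-joined too. Since
$(\Delta+1)s+2\Delta m\le(\Delta+1)^3s\le n$, Lemma~\ref{lem:stars} lets us fix
disjoint stars $S_1,\dots,S_s$ in~$R$.

Given $u$ and $v$, let $Y_i$ indicate that $\pi(S_i)$ has its centre in
$N_{G_\alpha}(u)$ and its leaves in $N_{G_\alpha}(v)$. Reveal $\pi$ one vertex
at a time, first on $S_1$, then on $S_2$, and so on. At most
$(\Delta+1)s\le\alpha n/2$ values are revealed in all. So, whatever the earlier
values are, the next one falls in any prescribed set of at least $\alpha n$
vertices with probability at least $\alpha/2$. It follows that
$\PP[Y_i=1\mid Y_1,\dots,Y_{i-1}]\ge q$. By~\eqref{eq:chernoff} and a union
bound, with probability at least $1-n^2e^{-qs/8}=1-o(1)$ we have
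$Y_1+\dots+Y_s>qs/2\ge(\Delta+2)m$ for all pairs $(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $H=G_\alpha\cup G(n,D/n)$ has $\delta(H)\ge\alpha n\ge(\Delta+1)^3s$.
By Proposition~\ref{prop:random}, it a.a.s.\ satisfies the other hypotheses of
Theorem~\ref{thm:tech} as well.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:tech} also yields the deterministic form of
Theorem~\ref{thm:main} given in \cite[Theorem~2]{BHKMPP}. This states that for
all $\alpha>0$, $C\ge2$ and $\Delta$ there are $\eps>0$, $D_0$ and $n_0$ with
the following property. Let $D\ge D_0$ and $n\ge n_0$, and let $G$ be a graph on
$V(G_\alpha)$ with maximum degree at most $CD$ such that
\[
\sum_{w\in U}|N_G(w)\cap W|\ge\frac{D}{Cn}|U||W|
\qquad\text{whenever $|U|,|W|\ge\eps n$.}
\]
Then $G_\alpha\cup G$ is $\cT(n,\Delta)$-universal.

Only the choice of the stars changes, and for this we follow~\cite{BHKMPP}.
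Define $s$ and $m$ by~\eqref{eq:par}, but with
$q=(\alpha/4)(\alpha/(4C^2))^\Delta$. Let $D_0=4C\Delta/\alpha$, and choose
$\eps\le\alpha/4$ so that $\eps n\le m$ for large~$n$. Then $G$ is $m$-joined.
Pick $s$ stars of $G$, with ordered leaves, one after another, each uniformly
among those disjoint from the earlier ones. Each time there are at most
$n(CD)^\Delta$ options. Given $u$ and $v$, the uncovered parts $U$ of
$N_{G_\alpha}(u)$ and $W$ of $N_{G_\alpha}(v)$ have size at least $\alpha n/2$.
By the displayed condition, all but at most $\eps n$ vertices of $U$ have at
least $\alpha D/(2C)\ge2\Delta$ neighbours in $W$ in the graph~$G$. So at least
$(\alpha n/4)(\alpha D/(4C))^\Delta$ options serve $(u,v)$. In particular the
next star exists, and it serves $(u,v)$ with probability at least~$q$. Now
\eqref{eq:chernoff} and a union bound give the stars required by
Theorem~\ref{thm:tech}.

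Our argument does not recover the stronger theorem of~\cite{HHPWWY}. To spread
the stars over all pairs $(u,v)$, we used either the symmetry of $G(n,p)$ or the
degree bound and edge distribution of~$G$, and neither is assumed there.

\end{document}
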